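\documentclass[sort&compress,review]{elsarticle}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,bm}
\newcommand{\eh}[1]{\mathrm e^{#1}}
\newcommand{\diff}{\mathrm d}
\newcommand{\eperp}{\epsilon_\perp}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\vec}[1]{{\bm #1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}

\title{A sharp ceiling for the dynamically assisted Schwinger effect in band-limited fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pair creation is considered in a superposition of external fields of which only the peak strengths and the highest frequencies are prescribed.
Pulse shapes, phases, polarizations and spatial profiles are free, and magnetic fields are included.
We prove that the occupancy of every state and the total number of pairs are bounded by explicit prefactors times $\eh{-W}$, where $W$ is the tunneling exponent of parallel, homogeneous sinusoids with coinciding crests.
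The bounds involve no semiclassical or low-density approximation, and their exponent cannot be improved.
This determines, to exponential accuracy, the largest enhancement that an assisting field can provide.
The shells produced by two periodic fields with integer frequency ratio $N$ reach the ceiling for $N\equiv1\pmod 4$ and stay exponentially below it otherwise.
\end{abstract}

\end{frontmatter}

\section{Introduction}
A static electric field $E_0$ creates electron-positron pairs at a rate governed by the factor $\exp(-\pi E_c/E_0)$, with $E_c=m^2/e$ and $\hbar=c=1$ \cite{sauter,schwinger}.
Laboratory fields are far below $E_c$, so the prospects of an observation depend mainly on how far this exponent can be lowered.
Time dependence lowers it \cite{brezin}.
So does a weak, fast field added to a strong, slow one, which is the dynamically assisted Schwinger effect \cite{schutzhold}.

For two homogeneous periodic fields with frequencies $\nu$ and $N\nu$, Otto et al.\ \cite{otto1} found numerically that the fast field lifts the shells in phase space by many orders of magnitude.
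Their subsequent work \cite{otto2} gives the exponent of the shell heights for $N\equiv1\pmod4$ and vanishing longitudinal momentum, using the low-density approximation and the leading saddle point.
Exponents of the same form follow from worldline instantons \cite{dunne,linder}, and expansions in the weak field supply prefactors \cite{torgrimsson1}.

The enhancement is sensitive to the pulse shape \cite{linder}, which has prompted searches for better configurations.
Refs.~\cite{kohlfurst,hebenstreit} employ numerical optimal control.
Propagating and standing waves are treated in \cite{torgrimsson2,aleksandrov}, and chirps, polarizations and relative phases have recently been scanned in \cite{jangir1,jangir2}.
In the solvable examples of \cite{dunne}, spatial variation reduces the yield.
These studies concern particular families of fields.
They leave open whether some other arrangement of the same beams could do exponentially better.

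Rigorous information comes from adiabatic theory, applied to Dirac particles in \cite{nenciu1}.
For Hamiltonians analytic in time, transitions across a gap are exponentially rare \cite{joye1,jaksic,nenciu2}, and Martinez \cite{martinez} obtained an explicit decay rate from the spectrum.
These theorems bound a transition probability as the adiabatic parameter tends to zero.
To our knowledge, no bound on the number of pairs with explicit constants and the optimal exponent has been given for general space-time dependent fields.

We derive such a bound here.
Our framework is the Dirac equation in an external field without back reaction.
The vacuum at each instant is defined by evolution in imaginary time.
It is a Calder\'on projector, as used by G\'erard and Wrochna \cite{gerard} to construct states of the Klein-Gordon field, and it plays the role of a superadiabatic basis \cite{berry,nenciu2}.
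The new steps are an exact expression for the rate at which the real-time evolution leaves this vacuum, and a sharp estimate of that rate.
The results are stated in section~\ref{sec:results} and proved in section~\ref{sec:proofs}, with two technical points deferred to the Appendix.
Section~\ref{sec:param} discusses the parameter dependence, and section~\ref{sec:summary} summarizes.

\section{Bounds on solutions of the Dirac equation\label{sec:results}}
In temporal gauge the Hamiltonian is
\begin{align}
H(t)=\vec\alpha\cdot\bigl(-i\nabla-e\vec A(t,\vec x)\bigr)+\beta m\:,\qquad \vec A=-\int_{-\infty}^t\diff t'\,\vec E(t',\vec x)\:.
\end{align}
Space is either $\mathbb R^3$ or a periodic cube of side at least $3/m$.
The field is a finite sum $\vec E=\sum_j\vec E_j$ of real, smooth components with
\begin{align}
|\vec E_j(t,\vec x)|\le E_j\:,\qquad \int\diff t\,\eh{i\omega t}\vec E_j(t,\vec x)=0\quad\text{for }|\omega|>\nu_j\:.
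\label{eq:class}
\end{align}
It is switched on and off in the sense that $\vec E_j$ and each of its spatial derivatives are $\mathcal O\bigl((1+|t|)^{-3}\bigr)$, uniformly in $\vec x$.
No symmetry is assumed.

Let $U(t,t')$ be the propagator, $H_\pm=H(\pm\infty)$, and $P_\pm$ the projectors on the negative spectrum of $H_\pm$.
Pair creation is described by \cite{thaller}
\begin{align}
Z=(1-P_+)SP_-\:,\qquad S=\lim_{t\to\infty}\eh{iH_+t}\,U(t,-t)\,\eh{iH_-t}\:.
\end{align}
The residual occupancy of any electron state is at most $\|Z\|^2$.
The mean number of pairs is the squared Hilbert-Schmidt norm, $\mathcal N=\|Z\|_\HS^2$.
For homogeneous fields, the spin-summed distribution of \cite{otto1} obeys $f(\vec p)\le2\|Z\|^2$.

The exponent $W$ is defined by
\begin{align}
a(s)=\sum_j\frac{eE_j}{\nu_j}\sinh\nu_js\:,\qquad a(s_*)=m\:,\qquad W=4\int_0^{s_*}\!\diff s\sqrt{m^2-a(s)^2}\:.
\label{eq:W}
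\end{align}
For two components this is the saddle-point exponent of \cite{otto2} at zero momentum.
The prefactors contain
\begin{align}
I_q&=e\sum_j\eh{\nu_js_*}\int\diff t\,\|\vec E_j(t,\cdot)\|_{L^q}\:,\qquad q=2,\infty\:,\\
b&=e\sum_j\bigl[B_j\cosh\nu_js_*+(E_j+\varrho_j/\nu_j)\sinh\nu_js_*\bigr]\:.
\end{align}
Here $B_j$ is the peak magnetic field of component $j$ and $\varrho_j=\sup|\nabla\cdot\vec E_j|$.
Note that $\eh{\nu_js_*}\le1+2\gamma_j$, with the Keldysh parameters $\gamma_j=m\nu_j/eE_j$.
Our results are the following.

\emph{(i) Ceiling.}
Every such field with $ms_*\ge2$ satisfies
\begin{align}
\|Z\|^2&\le8\,s_*^2\,I_\infty^2\,\eh{-W}\:,\label{eq:main1}\\
\mathcal N&\le27\,(m^2+b)^2\,m^{-1/2}s_*^{5/2}\,I_2^2\,\eh{-W}\:.\label{eq:main2}
\end{align}

\emph{(ii) Sharpness.}
Rescale $\vec E_j\to\lambda\vec E_j(\lambda t,\lambda\vec x)$ with $\lambda\to0$, enlarging the cube accordingly.
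The $\gamma_j$ stay fixed, $W$ grows as $1/\lambda$, and the prefactors in (\ref{eq:main1}, \ref{eq:main2}) grow only as powers of $1/\lambda$.
For arbitrary $E_j$ and $\nu_j$ one has, in the cube,
\begin{align}
\sup_{\text{fields}}\;\limsup_{\lambda\to0}\frac{\ln\|Z\|^2}{W}=\sup_{\text{fields}}\;\limsup_{\lambda\to0}\frac{\ln\mathcal N}{W}=-1\:.
\label{eq:sharp}
\end{align}
The statement on $\|Z\|$ also holds in $\mathbb R^3$.

\emph{(iii) Shells.}
Consider the flat top of the pulse in \cite{otto1},
\begin{align}
A(t)=\frac{E_1}{\nu}\cos\nu t+\frac{E_2}{N\nu}\cos N\nu t\:,\qquad T=2\pi/\nu\:,
\label{eq:periodic}
\end{align}
with integer $N$.
Let $\Omega$ be the period average of $\sqrt{\eperp^2+(p_\parallel-eA)^2}$, and let $W_\perp$ be \eqref{eq:W} with $m$ replaced by $\eperp=\sqrt{m^2+p_\perp^2}$.
For $N\equiv1\pmod4$ and $p_\parallel=0$, the shells lie at $2\Omega/\nu=\ell+\mathcal O(\lambda)$ with odd $\ell$.
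Their height after any number $n$ of half periods is
\begin{align}
f=2\sin^2(n\arcsin r)\:,\qquad r=\eh{-W_\perp/2}\bigl(1+\mathcal O(\lambda)\bigr)\:.
\label{eq:shell}
\end{align}
For every other $N$ there are $C,c>0$ such that $f\le Cn^2\eh{-(1+c)W_\perp}$ for all $n$, all $p_\parallel$ and small $\lambda$.
In (iii), $f$ is counted relative to the vacuum of section~\ref{sec:vacuum}.
The effect of the ramps is described in section~\ref{sec:shell}.

\section{Ceiling and shell heights\label{sec:proofs}}
By \eqref{eq:class} the fields are entire functions of time.
For $s\ge0$ and any norm invariant under time translations,
\begin{align}
\|\Re\vec E_j(\cdot+is)\|\le\|\vec E_j\|\cosh\nu_js\:,\qquad\|\Im\vec E_j(\cdot+is)\|\le\|\vec E_j\|\sinh\nu_js\:,
\label{eq:bernstein}
\end{align}
and likewise for the magnetic field and for spatial derivatives (see the Appendix).
Since $\Im\vec A(t+is)=-\int_0^s\diff s'\Re\vec E(t+is')$, it follows that
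\begin{align}
e\,|\Im\vec A(t+is,\vec x)|\le a(s)\:.
\label{eq:ImA}
\end{align}
The exponent depends on the field only through this inequality.

\subsection{Imaginary-time vacuum\label{sec:vacuum}}
Fix a height $s_0>0$.
For real $t$ and $s$ define
\begin{align}
H_t(s)=H(t+i\hat s)\:,\qquad\hat s=\max\bigl(-s_0,\min(s,s_0)\bigr)\:,
\end{align}
so that the continuation is frozen beyond $|s|=s_0$.
One has $H_t(s)^\dagger=H_t(-s)$.
Put $\vec y=e\Im\vec A(t+i\hat s,\vec x)$, and let $y_t(s)\ge\sup_{\vec x}|\vec y|$ be an even function which is constant for $s\ge s_0$.
We require
\begin{align}
\delta_t=m-\max_sy_t(s)>0\:.
\label{eq:delta}
\end{align}
By \eqref{eq:ImA}, $y_t(s)=a(|\hat s|)$ is admissible whenever $s_0<s_*$.

The following facts are proved in the Appendix.
There is an orthogonal projector $P(t)$ whose range consists of the initial values $\psi(0)$ of square-integrable solutions of
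\begin{align}
\partial_s\psi=H_t(s)\psi
\label{eq:euclid}
\end{align}
on $s\ge0$.
The range of $\bar P=1-P$ consists of the initial values $\chi(0)$ of such solutions $\chi$ on $s\le0$.
Both kinds of solution vanish at infinity.
It suffices to consider smooth initial values, which are dense.
The projector is continuously differentiable in $t$, and $P(t)\to P_\pm$ in norm as $t\to\pm\infty$.
Finally, $\dot P\psi(0)=\psi_1(0)$, where $\psi_1$ is a decaying solution of $\partial_s\psi_1=H_t\psi_1+(\partial_tH_t)\psi$ on $s\ge0$.

These equations and $H_t(s)^\dagger=H_t(-s)$ give
\begin{align}
\partial_s\langle\chi(-s),\psi_1(s)\rangle&=\langle\chi(-s),(\partial_tH_t)\psi(s)\rangle\:,\\
\partial_s\langle\chi(-s),H_t(s)\psi(s)\rangle&=\langle\chi(-s),(\partial_sH_t)\psi(s)\rangle\:.
\end{align}
Add $i$ times the second line to the first and integrate over $s>0$.
For $s<s_0$, the combination $(\partial_t+i\partial_s)H_t$ vanishes by the Cauchy-Riemann equation.
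For $s>s_0$, it equals $e\vec\alpha\cdot\vec E(t+is_0)$.
The operator $\Gamma=\bar P(\dot P+iH)P$ therefore has the matrix elements
\begin{align}
\langle\chi(0),\Gamma\psi(0)\rangle=-\int_{s_0}^\infty\!\diff s\,\langle\chi(-s),e\vec\alpha\cdot\vec E(t+is_0)\,\psi(s)\rangle\:.
\label{eq:Gamma}
\end{align}
This identity is exact.
It involves $\psi$ and $\chi$ only after they have decayed over the distance $s_0$.

Since $\dot P$ has no diagonal blocks, $\dot P+i[H,P]=\Gamma+\Gamma^\dagger$.
Hence
\begin{align}
\frac{\diff}{\diff t}\bigl(U^\dagger PU\bigr)=U^\dagger(\Gamma+\Gamma^\dagger)U\:,\qquad\|\Gamma+\Gamma^\dagger\|=\|\Gamma\|\:.
\label{eq:kinetic}
\end{align}
For a solution $\Phi(t)$ of the Dirac equation this reads $\frac{\diff}{\diff t}\|\bar P\Phi\|^2=-2\Re\langle\bar P\Phi,\Gamma\Phi\rangle$.
If $\Phi$ starts in the range of $P$, then $\|\bar P\Phi\|\le\int\diff t\,\|\Gamma\Phi\|$.
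Apply this to a single vector, or to an orthonormal basis with Minkowski's inequality.
Sending the initial and final times to $\mp\infty$ and using the lower semicontinuity of the Hilbert-Schmidt norm, we obtain
\begin{align}
\|Z\|\le\int\diff t\,\|\Gamma(t)\|\:,\qquad\sqrt{\mathcal N}\le\int\diff t\,\|\Gamma(t)\|_\HS\:.
\label{eq:integrated}
\end{align}

\subsection{Maximal occupancy\label{sec:occupancy}}
The matrix $Y=-i\beta\vec\alpha\cdot\vec y$ is Hermitian, anticommutes with $\beta$, and has $Y^2=\vec y^2$.
Moreover,
\begin{align}
\beta H_t(s)+H_t(s)^\dagger\beta=2(m+Y)\:.
\label{eq:krein}
\end{align}
The momentum operator and $\Re\vec A$ have dropped out, which is why the spatial profile and the magnetic field do not affect the exponent.
For $\vec y=0$ this is the positivity behind the propagator bounds of Vafa and Witten \cite{vafa}.
Keeping $\vec y\ne0$ turns it into a decay estimate in the spirit of \cite{combes}.

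Define
\begin{align}
\kappa_t(s)=\sqrt{m^2-y_t(s)^2}\:,\qquad w_t(s)=2\int_0^s\diff s'\,\kappa_t(s')\:.
\end{align}
Since $(Y\pm\kappa_t\beta)^2=\vec y^2+\kappa_t^2\le m^2$, we have the matrix inequalities
\begin{align}
m+Y\ge\pm\kappa_t\beta\:,\qquad m+Y\ge\delta_t\:.
\end{align}
By (\ref{eq:euclid}, \ref{eq:krein}), the function $g(s)=-\langle\psi(s),\beta\psi(s)\rangle$ obeys $g'=-2\langle\psi,(m+Y)\psi\rangle$.
Therefore
\begin{align}
g'\le-2\kappa_tg\:,\qquad g'\le-2\delta_t\|\psi\|^2\:.
\end{align}
The first inequality gives $g(s)\le\eh{-w_t(s)}\|\psi(0)\|^2$.
Integrating the second one, with $g(\infty)=0$, yields
\begin{align}
\int_s^\infty\!\diff s'\,\|\psi(s')\|^2\le\frac{\eh{-w_t(s)}}{2\delta_t}\,\|\psi(0)\|^2\:.
\label{eq:decay}
\end{align}
The same bound holds for $\chi(-s)$, with $g=\langle\chi(-s),\beta\chi(-s)\rangle$.

Let $F_t(\vec x)=e|\Re\vec E|+e|\Im\vec E|$, evaluated at time $t+is_0$.
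It bounds the norm of the matrix in \eqref{eq:Gamma}, so the Cauchy-Schwarz inequality gives
\begin{align}
\|\Gamma(t)\|\le\Lambda_t\,\|F_t\|_{L^\infty}\:,\qquad\Lambda_t=\frac{\eh{-w_t(s_0)}}{2\delta_t}\:.
\label{eq:local}
\end{align}

Now choose $s_0=s_*-1/(2m)$ and $y_t(s)=a(|\hat s|)$.
Because $\kappa_t\le m$, we have $w_t(s_0)\ge W/2-1$.
Because $a$ is convex, $a(s)\le ms/s_*$ for $0\le s\le s_*$, and thus $\delta_t\ge1/(2s_*)$.
Together with \eqref{eq:bernstein} this gives
\begin{align}
\Lambda_t\le s_*\eh{1-W/2}\:,\qquad\kappa_t(s_0)^2\ge\frac{m}{2s_*}\:,\qquad\int\diff t\,\|F_t\|_{L^q}\le I_q\:.
\label{eq:choice}
\end{align}
Inserting (\ref{eq:local}, \ref{eq:choice}) into \eqref{eq:integrated} proves \eqref{eq:main1}.

\subsection{Number of pairs}
The sum over states requires a pointwise bound on $\psi$.
We keep the choice of $s_0$ just made and write $\vec D=\nabla-ie\Re\vec A$.
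Differentiating \eqref{eq:euclid} once more gives
\begin{align}
(\partial_s^2+\vec D^2)\psi=\bigl[m^2-\vec y^2-2\vec y\cdot\vec D-\nabla\cdot\vec y-e\vec\Sigma\cdot\vec B+\partial_sH_t\bigr]\psi\:.
\end{align}
Here $\vec\Sigma$ denotes the spin matrices and the fields are taken at $t+i\hat s$.
The term $\partial_sH_t$ equals $ie\vec\alpha\cdot\vec E$ for $s<s_0$ and vanishes beyond.
By \eqref{eq:bernstein}, the Hermitian part of the sum of the last three terms has norm at most $b$.
With the four-dimensional Laplacian $\Delta_4$, the density $u=|\psi|^2$ thus satisfies
\begin{align}
\tfrac12\Delta_4u\ge|\vec D\psi|^2-2|\vec y||\psi||\vec D\psi|+(m^2-\vec y^2-b)u\ge-(m^2+b)u\:.
\label{eq:sub}
\end{align}
In the last step we completed the square and used $|\vec y|\le m$.

Put $\mu^2=2(m^2+b)$ and $R=2/\mu$, so that $R\le\sqrt2/m<s_0$.
Let $\bar u(\rho)$ be the mean of $u$ over the sphere of radius $\rho\le R$ around a point $(s,\vec x)$ with $s\ge s_0$.
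The function $\phi(\rho)=2J_1(\mu\rho)/(\mu\rho)$ is positive on this range and solves $\Delta_4\phi=-\mu^2\phi$.
From \eqref{eq:sub} one gets $[\rho^3(\phi\bar u'-\phi'\bar u)]'\ge0$, and hence $\bar u(\rho)\ge\phi(\rho)\,u(s,\vec x)$.
Integrating over the ball and using \eqref{eq:decay} gives, for $\|\psi(0)\|=1$,
\begin{align}
|\psi(s,\vec x)|^2\le\frac{\mu^4}{16\pi^2J_2(2)}\,\frac{\eh{-w_t(s-R)}}{2\delta_t}\le1.25\,(m^2+b)^2\,\frac{\eh{-w_t(s)}}{2\delta_t}\:.
\label{eq:pointwise}
\end{align}
We used $w_t(s)-w_t(s-R)\le2\sqrt2$ and $J_2(2)>0.352$.

Let the $\psi_k(0)$ form an orthonormal basis of the range of $P$.
Bessel's inequality, applied to each of the four spinor components, bounds $\sum_k|\psi_k(s,\vec x)|^2$ by four times the right-hand side of \eqref{eq:pointwise}.
Equation \eqref{eq:Gamma}, with \eqref{eq:decay} for $\chi$, then gives
\begin{align}
\|\Gamma\|_\HS^2\le\Lambda_t\int_{s_0}^\infty\!\diff s\int\diff^3x\,F_t^2\sum_k|\psi_k|^2\le\frac{5\,(m^2+b)^2}{2\kappa_t(s_0)}\,\Lambda_t^2\,\|F_t\|_{L^2}^2\:.
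\end{align}
Combining this with (\ref{eq:integrated}, \ref{eq:choice}) and $\frac52\sqrt2\,\eh2<27$ proves \eqref{eq:main2}.

\subsection{Reaching the ceiling\label{sec:crest}}
In a homogeneous, linearly polarized field, each momentum mode consists of two copies of
\begin{align}
H=\eperp\sigma_3+\Pi(t)\sigma_1\:,\qquad\Pi=p_\parallel-eA\:,\qquad\omega=\sqrt{\eperp^2+\Pi^2}\:.
\end{align}
Sections~\ref{sec:vacuum} and~\ref{sec:occupancy} apply with $m\to\eperp$ and $\beta\to\sigma_3$.
Suppose that $\Pi$ is entire and odd, that $\Pi(is)=i\tilde a(s)$ with $\tilde a'>0$ and $\tilde a$ unbounded, and that
\begin{align}
|\Im\Pi(t+is)|<\tilde a(s)\qquad\text{for }0<|t|\le t_1,\ s>0\:.
\label{eq:crest}
\end{align}
For a decaying pulse we allow $t_1=\infty$.
Define $\tilde s$ and $\tilde W$ by \eqref{eq:W} with $\tilde a$ and $\eperp$, and take $s_0=\tilde s$.
We claim that
\begin{align}
\|\bar P(t_1)U(t_1,-t_1)P(-t_1)\|=\eh{-\tilde W/2}\bigl(1+\mathcal O(\lambda)\bigr)\:.
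\label{eq:dykhne}
\end{align}
This is Dykhne's formula \cite{dykhne}, proved in \cite{joye2} under a global hypothesis on paths in the complex plane.
We show that \eqref{eq:crest} suffices.

Let $t_0$ be a small, fixed fraction of $\tilde s$.
For $t_0\le|t|\le t_1$ take $y_t(s)=|\Im\Pi(t+i\hat s)|$.
By \eqref{eq:crest} and compactness, together with the decay of the pulse if $t_1=\infty$, $\delta_t$ is bounded away from zero and $w_t(s_0)\ge(1+c)\tilde W/2$ for some $c>0$.
By (\ref{eq:kinetic}, \ref{eq:local}), replacing $t_1$ with $t_0$ changes the left-hand side of \eqref{eq:dykhne} only by $\mathcal O(\eh{-(1+c)\tilde W/2})$.

The ranges of $P(\mp t_0)$ are spanned by the values at $\mp t_0$ of two entire solutions $\psi_{L,R}(z)$ of $i\psi'=H(z)\psi$.
At $z_{L,R}=\mp t_0+i\tilde s$ these are eigenvectors with eigenvalue $-\omega$, where $\Re\omega>0$.
Normalize them on the real axis.
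The amplitude we need is then $|\det(\psi_L,\psi_R)|$, which is independent of $z$ because $H$ is traceless.

We use the standard WKB estimate in the following form.
Let $z_*=i\tilde s$ and $\xi(z)=i\int_{z_*}^z\omega\,\diff z'$.
Let $v_\pm$ be the eigenvectors for $\pm\omega$, normalized by $v_\pm^Tv_\pm=1$.
Writing $\psi=\eh\xi(c_-v_-+c_+v_+)$ gives
\begin{align}
c_-'=-\tfrac12Qc_+\:,\qquad c_+'=-2i\omega c_++\tfrac12Qc_-\:,\qquad Q=\eperp\Pi'/\omega^2\:.
\end{align}
Consider a path which scales with $1/\lambda$, avoids the zeros of $\omega$, and has non-decreasing $\Re\xi$.
Start with $(c_-,c_+)=(1,0)$.
The kernel $\eh{-2(\xi(z)-\xi(z'))}$ has modulus at most one and $\int|Q\,\diff z|=\mathcal O(1)$, so $c_\pm$ stay bounded.
One integration by parts gives $c_+=\mathcal O(\lambda)$, and hence
\begin{align}
\psi=\eh\xi\bigl(v_-+\mathcal O(\lambda)\bigr)\:.
\label{eq:wkb}
\end{align}

By \eqref{eq:crest}, $\Re\omega^2>0$ on the rectangle $|t|\le t_0$, $0\le s\le\tilde s$, except at $z_*$.
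The vertical paths from $z_{L,R}$ down to the real axis are therefore admissible.
On the real axis $\Re\xi=\tilde W/4$.
Up to phases, the normalized solutions are thus $\psi_{L,R}=\eh{\xi-\tilde W/4}(v_-+\mathcal O(\lambda))$ on every admissible path from $z_{L,R}$.

Near $z_*$, $\xi$ behaves as a positive multiple of $[i(z-z_*)]^{3/2}$, so $\arg\xi(z_{L,R})$ is close to $\mp3\pi/4$.
At $z_M=z_*+it_0$, reached from the left or the right, $\arg\xi=\mp3\pi/2$ exactly.
The straight segments in the $\xi$ plane from $\xi(z_{L,R})$ to these values avoid the origin and have increasing real part.
They give admissible paths to $z_M$.
There $|\eh\xi|=1$, and the two continuations of $\omega$ have opposite signs.
The two vectors $v_-$ are then the two different eigenvectors of $H(z_M)$, whose determinant has modulus one.
This proves \eqref{eq:dykhne}.

To prove (ii), take parallel homogeneous components
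\begin{align}
E_j(t)=E_j\left(\frac{\sin(\eta\nu_jt/4)}{\eta\nu_jt/4}\right)^{\!4}\cos\bigl((1-\eta)\nu_jt\bigr)\:,\qquad0<\eta<\tfrac12\:.
\end{align}
They belong to the class \eqref{eq:class}.
Their sum is $\int_0^\infty\diff\nu\,h(\nu)\cos\nu t$ with a continuous $h\ge0$, to which component $j$ contributes the weight $E_j$ on $[(1-2\eta)\nu_j,\nu_j]$.
At $\vec p=0$,
\begin{align}
\Im\Pi(t+is)=e\int_0^\infty\diff\nu\,h(\nu)\cos(\nu t)\,\frac{\sinh\nu s}{\nu}\:,
\end{align}
so \eqref{eq:crest} holds with $t_1=\infty$.
Hence $\mathcal N\ge\|Z\|^2\ge\eh{-\tilde W}(1+\mathcal O(\lambda))$.
The ratio $\tilde W/W$ is independent of $\lambda$ and tends to one as $\eta\to0$.
Together with (i), this proves \eqref{eq:sharp}.

\subsection{Shell heights\label{sec:shell}}
For the potential \eqref{eq:periodic},
\begin{align}
\Im\Pi(t+is)=\frac{eE_1}{\nu}\sinh(\nu s)\sin\nu t+\frac{eE_2}{N\nu}\sinh(N\nu s)\sin N\nu t\:.
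\end{align}
Its modulus reaches $a(s)$ only if $\sin\nu t=\sin N\nu t=\pm1$, which requires $N\equiv1\pmod4$.
Take $s_0$ with $a(s_0)=\eperp$.
For all other $N$, compactness gives $\delta_t$ bounded away from zero and $w_t(s_0)\ge(1+c)W_\perp/2$ at all times.
The last statement of (iii) then follows from (\ref{eq:kinetic}, \ref{eq:local}).

For $N\equiv1\pmod4$ and $p_\parallel=0$, condition \eqref{eq:crest} holds around the crest $t=T/4$, with $t_1=T/4$ and $\tilde a=a$.
Also $H(t+T/2)=\sigma_3H(t)\sigma_3$, and the same relation holds for $P$.
The evolution over $n$ half periods is therefore $(-i\sigma_3)^nM^n$, with $M=i\sigma_3U(T/2,0)\in SU(2)$.
In the basis defined by $P(0)$, the off-diagonal entries of $M$ have a modulus $r$ given by \eqref{eq:dykhne}.
The diagonal entries are $\sqrt{1-r^2}\,\eh{\pm i\varphi}$, where \eqref{eq:wkb} on the real axis gives $\varphi=\Omega T/2-\pi/2+\mathcal O(\lambda)$.
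The Cayley-Hamilton theorem yields
\begin{align}
f=2r^2\,\frac{\sin^2n\vartheta}{\sin^2\vartheta}\:,\qquad\cos\vartheta=\sqrt{1-r^2}\cos\varphi\:.
\end{align}
The shells are the resonances $\sin\varphi=0$, i.e.\ $2\Omega/\nu=\ell+\mathcal O(\lambda)$ with odd $\ell$.
There $\sin\vartheta=r$, which proves \eqref{eq:shell}.

The Rabi form of \eqref{eq:shell} is well known for periodic fields \cite{narozhny,mocken}.
For $nr\ll1$ it reduces to the quadratic growth of \cite{otto1}, with height $2n^2\eh{-W_\perp}$.
The saddle-point formula of \cite{otto2} is larger by the factor $\pi^2/9$ typical of first-order adiabatic calculations.
Smooth ramps like those of \cite{otto1} change $\sqrt f$ by at most $\mathcal O(\lambda)$, uniformly in the number of flat-top periods, again by \eqref{eq:wkb}.
Equation \eqref{eq:shell} describes the residual height once it exceeds the contribution of the ramps.

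\section{Dependence on the field parameters\label{sec:param}}
For a single component, $W$ is the exponent of an alternating field \cite{brezin}, and it tends to $\pi E_c/E_1$ as $\nu_1\to0$.
By (i), no focusing geometry improves on it at a given peak field and bandwidth.
In general, $a(s)\le ms/s_*$ implies
\begin{align}
W\ge\pi ms_*\:.
\label{eq:simple}
\end{align}
The right-hand side, proposed as an approximation in \cite{otto2}, is thus a strict lower bound.
Since $s_*\le m/eE_1$, we also have
\begin{align}
W\ge\frac{\pi E_c}{E_\text{eff}}\:,\qquad E_\text{eff}=\sum_jE_j\,\frac{\sinh\bar\gamma_j}{\bar\gamma_j}\:,\qquad\bar\gamma_j=\frac{m\nu_j}{eE_1}\:.
\end{align}
A weak second component can therefore lower the exponent by a finite fraction only if $\bar\gamma_2\gtrsim\ln(E_1/E_2)$.
Ref.~\cite{linder} found this threshold for a sinusoid.
No band-limited pulse has a lower one.

For the parameters of \cite{otto1}, $E_1=0.1E_c$, $\nu=0.02m$, $E_2=0.05E_c$ and $N=25$, the integral \eqref{eq:W} is about $31.3$ without the fast field and $15.9$ with it.
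With $n=100$ and $p_\perp=0$, the leading term of \eqref{eq:shell} gives $5\times10^{-10}$ and $2.5\times10^{-3}$.
The heights reported there for the lowest shell, which lies at a small non-zero $p_\perp$, are $2.5\times10^{-10}$ and $2.0\times10^{-3}$.
The special role of $N\equiv1\pmod4$ also matches the period $\Delta N=4$ seen in that work.
At such strong fields the general bound \eqref{eq:main1} exceeds one, because its prefactor is not optimal.

The bounds become restrictive for realistic beams.
Take an optical component with $E_1=0.02E_c$ and $\nu_1=10^{-5}m$, and an X-ray component with $E_2=10^{-3}E_c$ and $\nu_2=0.05m$.
Assume $B_j\le E_j$ and $\varrho_j=0$.
Then $45.2<ms_*<45.3$ and $b<0.03m^2$, and \eqref{eq:simple} gives $W>141.9$.
Suppose that the components carry energies $\mathcal U_1=10\,$kJ and $\mathcal U_2=1\,$J for a time $\tau=1\,\mu$s from emission to absorption, in the sense that $\int\diff t\,\|\vec E_j\|_{L^2}\le\tau\sqrt{2\,\mathcal U_j}$.
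With $e^2\simeq4\pi/137$, the prefactor in \eqref{eq:main2} is below $7\times10^{51}$, and
\begin{align}
\mathcal N<10^{-9}\:.
\end{align}
This holds for any number of beams and any arrangement of them within the stated limits.

Strict band limitation is an idealization.
The estimate \eqref{eq:local} needs only analyticity in a strip and condition \eqref{eq:delta}, so it also covers spectral tails, such as those of Gaussian pulses.
Pairs created by non-analytic ramps, back reaction and radiative corrections lie outside the bounds.
The fields used to prove sharpness are homogeneous and require currents.
We have not shown that source-free Maxwell fields reach the ceiling.

\section{Summary\label{sec:summary}}
We have determined the largest enhancement of pair creation compatible with given peak strengths and bandwidths of the external field.
The exponent previously obtained by a saddle-point approximation for one synchronized, homogeneous configuration is a rigorous ceiling for all pulse shapes, polarizations and spatial profiles.
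It limits both the occupancy of individual states and the total number of pairs, with explicit prefactors.
Parallel fields with coinciding crests and frequencies at the band edges approach it, so further shaping cannot lower the exponent.
For two periodic fields with integer frequency ratio, the ceiling is reached precisely when the ratio is $1$ modulo $4$.

\appendix
\section*{Appendix: Continuation to complex time}
\emph{Band-limited fields.}
The inequalities \eqref{eq:bernstein} are classical \cite{boas}, and we recall the argument.
The real part of $\vec E_j(t+is)$, and $i$ times its imaginary part, arise from multiplying the Fourier transform of $\vec E_j$ by $\cosh\omega s$ and $\sinh\omega s$.
For $|\omega|\le\nu_j$ and $x=\nu_js$ one has the Fourier series
\begin{align*}
\cosh\omega s&=\sinh x\sum_{k\in\mathbb Z}\frac{x\,\eh{ik\pi(1-\omega/\nu_j)}}{x^2+k^2\pi^2}\:,\\
\sinh\omega s&=\cosh x\sum_{k\in\mathbb Z+1/2}\frac{x\,\eh{ik\pi(1-\omega/\nu_j)}}{x^2+k^2\pi^2}\:.
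\end{align*}
Both parts are thus superpositions of real-time translates of $\vec E_j$.
Setting $\omega=\nu_j$ shows that the moduli of the coefficients sum to $\cosh x$ and $\sinh x$.
This proves \eqref{eq:bernstein}.
The representations commute with spatial derivatives and with integration from $t=-\infty$, so they also cover the magnetic field.
By dominated convergence, $\sup_{\vec x}|\vec E(t+is)|\to0$ as $t\to\pm\infty$.
Hence $H_t(s)-H_\pm\to0$ in norm, uniformly in $s$.

\emph{The projector.}
Consider $\mathcal D=\partial_s-H_t(s)$ on square-integrable spinors of $(s,\vec x)$, with the Sobolev space $\mathsf H^1$ as domain.
Then
\begin{align*}
-\beta\mathcal D=\bigl[-\beta\partial_s+\beta\vec\alpha\cdot(-i\nabla-e\Re\vec A)\bigr]+(m+Y)\:.
\end{align*}
The bracket is skew-adjoint, being the free massless Euclidean Dirac operator plus a bounded skew-adjoint term.
The remainder is bounded and at least $\delta_t$.
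Therefore $\mathcal D^{-1}:L^2\to\mathsf H^1$ exists and is bounded.
It preserves spatial Sobolev regularity, as one sees by commuting spatial difference quotients through $\mathcal D$.

Let $H_0$ be the free Hamiltonian and $P_0$ its negative spectral projector.
Put $G_0(s)=\eh{sH_0}P_0$ for $s>0$ and $G_0(s)=-\eh{sH_0}(1-P_0)$ for $s<0$.
For a spinor $\phi(\vec x)$ define
\begin{align*}
G\phi=G_0\phi+\mathcal D^{-1}(H_t-H_0)G_0\phi\:.
\end{align*}
This solves $\mathcal DG\phi=\delta(s)\phi$.
It is the only square-integrable solution, since any $L^2$ solution of the homogeneous equation lies in $\mathsf H^1$.
The second term lies in $\mathsf H^1$, so it is continuous in $s$ with values in $L^2$ and vanishes at infinity.

Set $P=G(0^+)$, so that $1-P=-G(0^-)$.
Uniqueness shows that $GP\phi$ equals $G\phi$ for $s>0$ and vanishes for $s<0$.
Hence $P^2=P$, and the ranges of $P$ and $1-P$ are those stated in section~\ref{sec:vacuum}.
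The projector preserves spinors with square-integrable derivatives of all orders.
For such data, $\psi$ and $\chi$ are smooth in $\vec x$ and have locally Lipschitz first derivatives in $s$, which justifies the calculations of section~\ref{sec:proofs}.
The product $\langle\chi(-s),\psi(s)\rangle$ is constant in $s$ and vanishes at infinity, so $P$ is orthogonal.

The operator $G$ depends smoothly on the bounded perturbation $H_t-H_0$.
Differentiation gives $\partial_tG=\mathcal D^{-1}(\partial_tH_t)G$, which is the equation for $\psi_1=(\partial_tG)\psi(0)$.
For a Hermitian Hamiltonian independent of $s$, $P$ is the negative spectral projector.
Continuity then gives $P(t)\to P_\pm$.

\end{document}
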